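\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\sym{\mathcal{R}_s}

\begin{document}

\title{Explicit splittings of multi-symbolic Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a divisorial ideal of an F-finite normal ring $A$. A.~K.~Singh
proved that F-purity and strong F-regularity pass from $A$ to the symbolic Rees
algebra $\sym(I)$, and to an auxiliary algebra $\sym(I,J)$, provided the latter
is finitely generated. We deduce this directly from the definitions, by writing
down one formula which gives all the required splittings.
\end{abstract}

\maketitle

\section{Introduction}

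In \cite{Wa} K.-i.~Watanabe asked if Noetherian symbolic Rees algebras of
divisorial ideals over a strongly F-regular ring are Cohen-Macaulay, and settled
the case of an anti-canonical ideal. A.~K.~Singh introduced multi-symbolic Rees
algebras in order to treat other ideals. The purpose of this note is to give a
short proof of his main result, \cite[Theorem 5.1]{Si}:

\begin{theorem}[Singh]\label{singh}
Let $A$ be an F-finite normal domain, local or $\mathbb N$-graded over a field,
with canonical ideal $\omega$. Suppose that $I$ and $J$ are ideals of pure
height one, that $[I]+[J]+[\omega]=0$ in $\operatorname{Cl}(A)$, and that
$\sym(I,J)$ is a finitely generated $A$-algebra. Then $\sym(I)$ and $\sym(I,J)$
are F-pure when $A$ is F-pure. They are strongly F-regular, hence
Cohen-Macaulay, when $A$ is strongly F-regular.
\end{theorem}

Singh's proof realizes $\sym(I,J)$ as an iterated symbolic Rees algebra, shows
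that it is quasi-Gorenstein, and then uses Watanabe's description of the
Frobenius action on its top local cohomology module.

It has since become known that the condition on divisor classes is unnecessary,
and that one can work with splittings instead of local cohomology. The closest
earlier work is that of M.~Hashimoto on multi-section rings of globally
F-regular varieties, \cite{Ha}, see also \cite[Lemma 4.5]{GOST}. For the
degree-by-degree extension of a map $A^{1/q}\to A$ to a Rees algebra, see
\cite[\S3]{CEMS} and \cite[\S4]{DMN}. The shortest route to
Theorem~\ref{singh} that we know from this literature has two stages. One first
constructs splittings along \emph{homogeneous} elements. To reach all nonzero
elements, one then appeals to a theorem on Noetherian F-finite rings: either
the equivalence of quasi-F-regularity and strong F-regularity,
\cite[Remark 4.3]{GOST}, or the criterion of M.~Hochster and C.~Huneke,
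\cite[Theorem 3.3]{HH}, for which a localization of the algebra must first be
shown to be strongly F-regular.

Our proof has no second stage. The algebra is a subring of a polynomial ring
over $A$, and we observe that a splitting of $A$ along a \emph{single
coefficient} of a polynomial $f$ gives a splitting of the algebra along $f$
itself. The first stage reduces to three lines about fractions, with no use of
divisors, localization, or normality. We quote only two facts, both recalled in
Section~2, and neither enters the construction: one rewrites the hypothesis of
F-purity as a splitting, and the other supplies the words ``hence
Cohen-Macaulay.''

We claim only this simplification. The formula we use is a standard one on
polynomial rings, and appears for example in \cite[\S2.3]{Po}; the point is that
it preserves the subring in question. It should also be mentioned that R.~Datta,
K.~Schwede and K.~Tucker state in the introduction of \cite{DST} that a
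divisorial symbolic Rees algebra over a strongly F-regular local ring splits
along every nonzero element, whether or not it is Noetherian. They describe this
as not difficult, and refer to \cite{Wa,DMN} in place of a proof. The argument
below proves that statement as well, see Remark~\ref{general}.

\section{Preliminaries}

In what follows $A$ is a domain of characteristic $p>0$ with fraction field $L$,
and $q=p^e$ with $e\ge1$. We write $A^{1/q}$ for the ring of $q$th roots of
elements of $A$, and call $A$ \emph{F-finite} when $A^{1/p}$ is a finite
$A$-module. This property is inherited by finitely generated algebras.

\begin{definition}
A \emph{splitting of $A$ along} $c\in A$ is an $A$-linear map
$\phi\colon A^{1/q}\to A$, for some $q$, such that $\phi(c^{1/q})=1$. A
Noetherian F-finite domain is \emph{strongly F-regular} if it has a splitting
along each of its nonzero elements. The domain $A$ is \emph{F-pure} if
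$A\subseteq A^{1/p}$ stays injective upon tensoring with any $A$-module.
\end{definition}

If a splitting $\phi\colon A^{1/q}\to A$ along $c$ exists, then $q$ may be taken
as large as we please, since
$a^{1/q^2}\mapsto\phi\bigl((c\,\phi(a^{1/q}))^{1/q}\bigr)$ is a splitting
$A^{1/q^2}\to A$ along $c$.

The two facts that we quote are the following. A Noetherian F-finite domain $A$
is F-pure if and only if there is a splitting $A^{1/p}\to A$ along $1$,
\cite[Corollary 5.3]{HR}. Every strongly F-regular domain is Cohen-Macaulay, see
\cite{HH} or \cite[Theorem 1.18]{SZ}.

For a nonzero ideal $H$ of $A$, the dual $H^*=\operatorname{Hom}_A(H,A)$ is
identified with $\{x\in L: xH\subseteq A\}$. The reflexive hull of $H$ is
therefore the ideal
\begin{equation}\label{hull}
H^{**}=\{a\in A \ : \ xa\in A \text{ for all } x\in L
\text{ with } xH\subseteq A\}.
\end{equation}
When $A$ is normal and $I$ has pure height one, $(I^n)^{**}$ is the symbolic
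power $I^{(n)}$.

\section{Maps on multi-symbolic Rees algebras}

Let $I_1,\dots,I_k$ be nonzero ideals of $A$, and let
$A[U]=A[U_1,\dots,U_k]$ be a polynomial ring. For $n\in\mathbb N^k$ put
$\mathbf I^n=I_1^{n_1}\dotsm I_k^{n_k}$ and $U^n=U_1^{n_1}\dotsm U_k^{n_k}$.
Following \cite{Si}, the \emph{multi-symbolic Rees algebra} of these ideals is
the subring
\[
R=\sym(I_1,\dots,I_k)=\bigoplus_{n\in\mathbb N^k}(\mathbf I^n)^{**}\,U^n
\ \subseteq\ A[U].
\]

\begin{proposition}\label{map}
Let $\phi\colon A^{1/q}\to A$ be an $A$-linear map, and let
$r\in\{0,\dots,q-1\}^k$. Then the formula
\[
\Phi_r\Bigl(\bigl(\sum_{n} a_nU^n\bigr)^{1/q}\Bigr)
=\sum_{n}\phi\bigl(a_{qn+r}^{1/q}\bigr)\,U^n
\]
defines an $R$-linear map $\Phi_r\colon R^{1/q}\to R$.
\end{proposition}

\begin{proof}
The ring $A[U]^{1/q}$ is free over $A^{1/q}[U]$ on the monomials $U^{s/q}$ with
$s\in\{0,\dots,q-1\}^k$. The formula takes the coordinate at $U^{r/q}$ and
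applies $\phi$ to its coefficients, so it defines an $A[U]$-linear map
$A[U]^{1/q}\to A[U]$.

To see that this map sends $R^{1/q}$ into $R$, we must show that
$\phi(a^{1/q})\in(\mathbf I^n)^{**}$ for $a\in(\mathbf I^{qn+r})^{**}$. Let
$x\in L$ satisfy $x\mathbf I^n\subseteq A$. Then
$x^q\mathbf I^{qn+r}\subseteq A$, and so $x^qa\in A$ by \eqref{hull}. Hence
\[
x\,\phi(a^{1/q})=\phi\bigl((x^qa)^{1/q}\bigr)\in A,
\]
where the equality follows from $A$-linearity after multiplying both sides by a
denominator of $x$. By \eqref{hull} this says that
$\phi(a^{1/q})\in(\mathbf I^n)^{**}$.
\end{proof}

\section{An application to F-purity and strong F-regularity}

We can now prove Singh's theorem, in the following more general form:

\begin{theorem}\label{main}
Let $I_1,\dots,I_k$ be nonzero ideals of a Noetherian F-finite domain $A$, and
suppose that $R=\sym(I_1,\dots,I_k)$ is a finitely generated $A$-algebra. Then
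$R$ is F-pure when $A$ is F-pure. It is strongly F-regular, hence
Cohen-Macaulay, when $A$ is strongly F-regular.
\end{theorem}

\begin{proof}
The domain $R$ is Noetherian and F-finite, so we have only to produce
splittings. If $A$ is F-pure, take $\phi\colon A^{1/p}\to A$ with $\phi(1)=1$.
Then $\Phi_0(1)=1$, and so $R$ is F-pure.

Suppose $A$ is strongly F-regular, and let $f=\sum a_nU^n$ be any nonzero
element of $R$. Pick $r$ with $a_r\neq0$, and a splitting
$\phi\colon A^{1/q}\to A$ along $a_r$ with $q$ greater than the total degree of
$f$ in $U_1,\dots,U_k$. Then $r\in\{0,\dots,q-1\}^k$, and $a_{qn+r}=0$ for all
$n\neq0$. Consequently
\[
\Phi_r(f^{1/q})=\phi(a_r^{1/q})=1,
\]
i.e., $\Phi_r$ is a splitting of $R$ along $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singh}]
Setting $U_2=0$ maps $\sym(I,J)$ onto $\sym(I)$. Both algebras are therefore
finitely generated over $A$, and Theorem~\ref{main} applies to each of them.
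\end{proof}

\begin{remark}\label{general}
The case $k=1$ of Theorem~\ref{main} recovers the positive answer to Watanabe's
question. Note also that no finiteness assumption was used in constructing the
splittings. Thus if $A$ is any domain of characteristic $p$ with a splitting
along $1$, or along every nonzero element, then $\sym(I_1,\dots,I_k)$ has the
same property for arbitrary nonzero ideals $I_1,\dots,I_k$.
\end{remark}

\section{Ordinary Rees rings}

The one property of reflexive hulls that we needed is the containment checked in
Proposition~\ref{map}. A ring considered in \cite[\S6]{Si} shows that this
containment can fail for ordinary powers.

\begin{example}
Let $K$ be a perfect field of characteristic $2$, and let $m$ be the ideal
generated by the variables in
\[
A=K[x_0,\dots,x_4]=K[X_0,\dots,X_4]/(X_0^2-X_1X_2X_3X_4).
\]
This is a normal monomial ring, and hence is strongly F-regular. The element
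$a=x_0^2$ lies in $m^4$, but every splitting $\phi\colon A^{1/2}\to A$ along $1$
has $\phi(a^{1/2})=x_0\notin m^2$. So $\Phi_0$ does not map $A[mU]^{1/2}$ into
$A[mU]$, in agreement with Singh's observation that the Rees ring $A[mU]$ is not
F-pure.
\end{example}

\end{document}
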